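\documentclass[a4paper,leqno]{article}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{note*}{Note}
\newcommand{\X}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lg}{\mathfrak{L}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Met}{\mathsf{Met}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Lult}{\mathrm{Lult}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\id}{\mathrm{id}}
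\newcommand{\ua}{\rightsquigarrow}

\title{Left ultrafunctors and bundles of metric structures\\ over arbitrary bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hamad proved that left ultrafunctors from a compact Hausdorff space to the models of a continuous theory $\T$ are bundles of $\T$-models. We determine how far the base can be generalised. The equivalence holds over every topological space. Left ultrafunctors on a virtual ultracategory are the equivariant bundles over an open topological groupoid, independent of $\T$, if and only if the base satisfies a size condition. Every open groupoid occurs in this way. Left ultrafunctors on a class of points of a topos are the models in Henry's complete metric locales if and only if the class is separating. In that case, they all have enough sections if and only if the topos is replete.
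\end{abstract}

\tableofcontents

\section*{Introduction}

An ultracategory, in the sense of Makkai \cite{Mak} and Lurie \cite{Lur}, is a category in which one can form ultraproducts $\int_I A_i\,d\mu$. Compact Hausdorff spaces are examples, with limits as ultraproducts, and Lurie showed that left ultrafunctors from such a space to $\Set$ are sheaves. Hamad \cite[Theorem 6.1]{Ham} extended this to metric structures. For a compact Hausdorff space $X$ and a continuous theory $\T$, he proved that
\begin{equation}\label{eq:hamad}
\Lult(X,\Mod(\T))\simeq\Bun(\T,X).
\end{equation}
The right-hand side is a category of bundles which specialises to Banach bundles, fields of $\mathrm{C}^*$-algebras and $\mathrm{W}^*$-bundles.

The set-valued theorem has since been freed from compactness. Saadia \cite{Saa}, Hamad \cite{Ham2}, and van Gool, Marqu\`es and Tarantino \cite{GMT} introduced, under different names, \emph{virtual ultracategories}. These include all topological spaces and the points of all toposes. They showed that a topos with enough points is the category of left ultrafunctors from its points to $\Set$.

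There are two obstacles to deducing a metric statement from theirs. A bundle of metric spaces need not have local sections, so it is not described by its sheaf of sections. Also, a base can carry many metric-valued left ultrafunctors and only constant set-valued ones, as the ultracategory of Banach spaces does \cite[Theorem 5.3]{Ham}. We know of no published extension of \eqref{eq:hamad} beyond compact Hausdorff bases.

We first show that \eqref{eq:hamad} holds for every topological space (Theorem~\ref{thm:space}). Our main result then identifies all the bases over which left ultrafunctors are bundles. Write $\Met$ for the category of complete metric spaces of diameter at most $1$.

\begin{theorem*}[\ref{thm:main} and \ref{thm:occurs}]
For a virtual ultracategory $\X$, the following are equivalent.
\begin{itemize}
\item There is an open topological groupoid $G$ such that, for every continuous theory $\T$, the category $\Lult(\X,\Mod(\T))$ is equivalent to the category of $G$-equivariant bundles of $\T$-models.
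\item The category $\Lult(\X,\Met)$ is locally small and has a small generating family.
\end{itemize}
Moreover, every open topological groupoid arises from some $\X$.
\end{theorem*}

The size condition holds for every class of metric structures in a fixed signature, every class of points of a topos, and every small ultracategory with invertible associators. The groupoid that we construct depends on choices and is usually not Hausdorff. Over a topos there is a canonical description, in terms of the complete metric locales of Henry \cite{Hen}.

\begin{theorem*}[\ref{thm:topos}]
Let $X$ be a class of points of a Grothendieck topos $\E$. Consider the structures in complete metric locales of $\E$ whose stalks at $X$ are models of $\T$. Taking stalks is an equivalence from these to $\Lult(X,\Mod(\T))$ for every $\T$ if and only if $X$ is separating.
\end{theorem*}

This generalises both \eqref{eq:hamad} and the reconstruction theorem of \cite{Saa,Ham2,GMT}. Finally, we determine when the locales can be replaced by ordinary objects of the topos.

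\begin{theorem*}[\ref{thm:sections}]
Let $X$ be separating. Every left ultrafunctor $X\to\Met$ has enough sections if and only if $\E$ is replete.
\end{theorem*}

Bundles of complete metric spaces over general spaces were also studied by Chen \cite[Section 8]{Che}, under the name of metric-\'etale spaces. He remarks there that they correspond to complete metric locales in the topos of sheaves. Equivariant bundles over groupoids which do not come from toposes were one of Henry's motivations in \cite{Hen}.

\subsection*{Outline of results and methodology}

\subsubsection*{Removing compactness}
Section~\ref{s:prelim} fixes the definitions. In section~\ref{s:total} we show that convergence in the total space of a left ultrafunctor is witnessed by an ultra-arrow, even for infinitely many coordinates at once. Section~\ref{s:space} deduces the theorem for topological spaces, using the Cauchy filter construction of \cite[Section 4]{Ham} for the inverse functor.

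\subsubsection*{Passing to groupoids}
Section~\ref{s:small} treats small bases with a groupoid of enumerations. This device goes back to Joyal and Tierney \cite{JT} and to Butz and Moerdijk \cite{BM}, and it is used for set-valued left ultrafunctors in \cite{Saa,Ham2}. Section~\ref{s:large} reduces large bases to small ones by coding approximate elements of the fibres. Section~\ref{s:main} proves the main theorem, and section~\ref{s:examples} gives examples.

\subsubsection*{Bundles over a topos}
In sections~\ref{s:topos} and~\ref{s:sections} we arrange the codes in a tree. Its locale of branches produces the required metric locale, and repleteness provides actual branches.

\section{Preliminary constructions}\label{s:prelim}

We fix a universe. Sets, signatures and topological spaces are small, while classes may be large. No separation axiom is assumed.

\subsection*{Metric structures}

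Morphisms of $\Met$ are contractions, that is, $1$-Lipschitz maps. The empty space is allowed, and finite products carry the maximum metric.

A \emph{modulus} is a concave homeomorphism $\omega$ of $[0,\infty)$, extended by $\omega(\infty)=\infty$. It is increasing and subadditive. A map $f$, or a $[0,\infty]$-valued function $R$, \emph{has modulus} $\omega$ if
\[
d(fv,fw)\le\omega(d(v,w)),\qquad\text{respectively}\qquad R(v)\le R(w)+\omega(d(v,w)).
\]
A structure for a signature $\Lg$ interprets sorts in $\Met$, function symbols as maps, and relation symbols as $[0,1]$-valued functions, each with a prescribed modulus. As in \cite{Ham}, morphisms are sortwise contractions which commute with the functions and do not increase the relations. We write $\Str(\Lg)$ for this category, and $\Mod(\T)$ for the full subcategory of models of a continuous theory $\T$; see \cite{BBHU} for the syntax.

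\begin{note*}
These conventions lose no generality. Bounds can be rescaled. A bounded map obeying an $\epsilon$--$\delta$ modulus has a concave modulus depending only on it, and the original requirement can be added to $\T$.
\end{note*}

Let $\mu$ be an ultrafilter on $I$. Families indexed by $I$ need only be defined almost everywhere. We write $[w_i]$ for the class of $(w_i)$ in the metric ultraproduct $\int A_i\,d\mu$, which is complete. We identify an iterated ultraproduct $\int\!\int A_{ij}\,d\nu_i\,d\mu$ with the ultraproduct along the sum ultrafilter $\sum_\mu\nu_i$.

A \emph{reindexing} $h:(J,\nu)\to(I,\mu)$ is a map with $h\nu=\mu$. It induces a map $h^*[w_i]=[w_{h(j)}]$, which is isometric and preserves all symbols exactly. For two maps, the next lemma is the Ore condition of \cite[Proposition 39]{Gar}.

\begin{lemma}\label{lem:amalg}
Given a non-empty set of reindexings $h_\xi:(J_\xi,\nu_\xi)\to(I,\mu)$, there are reindexings $p_\xi:(K,\lambda)\to(J_\xi,\nu_\xi)$ such that the maps $h_\xi p_\xi$ all agree almost everywhere with one map $K\to I$.
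\end{lemma}

\begin{proof}
Let $K=I\times\prod J_\xi$, with projections $p_\xi$. For $N\in\nu_\xi$ we have $h_\xi(N)\in\mu$. Hence the sets $\{j_\xi\in N,\ h_\xi(j_\xi)=i\}$ have the finite intersection property. Take an ultrafilter $\lambda$ containing them.
\end{proof}

\subsection*{Virtual ultracategories and left ultrafunctors}

\begin{definition}[\cite{Saa}, {\cite[Section 3]{GMT}}]
A \emph{virtual ultracategory} $\X$ has a class of points and, for each point $x$ and each $\mu$-family of points $(y_i)$, a set of \emph{ultra-arrows} $r:x\ua(y_i)_\mu$. It also has:
\begin{enumerate}
\item an identity from each $x$ to the one-element family $(x)$;
\item for each reindexing $h:(J,\nu)\to(I,\mu)$, an ultra-arrow $r[h]:x\ua(y_{h(j)})_\nu$;
\item for each family $s_i:y_i\ua(z_{ij})_{\nu_i}$, a composite $(s_i)\cdot r:x\ua(z_{ij})_{\sum_\mu\nu_i}$.
\end{enumerate}
Reindexing is functorial. Composition is associative, unital, and compatible with reindexing in both arguments. We call $\X$ \emph{small} if its points form a set.
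\end{definition}

There are three basic examples. A topological space has one ultra-arrow $x\ua(y_i)_\mu$ if $y_i\to x$ along $\mu$, and none otherwise. In a class of structures, the ultra-arrows are the morphisms $A\to\int B_i\,d\mu$. In a class of points of a topos, they are the natural transformations $x^*\to\int y_i^*\,d\mu$. A subclass of a virtual ultracategory is always given all the ultra-arrows between its points.

\begin{definition}
A \emph{left ultrafunctor} $F:\X\to\Mod(\T)$ consists of models $F_x$ and morphisms $F(r):F_x\to\int F_{y_i}\,d\mu$, for $r:x\ua(y_i)_\mu$, such that
\[
F(\id)=\id,\qquad F(r[h])=h^*F(r),\qquad F((s_i)\cdot r)=\Big(\int F(s_i)\,d\mu\Big)F(r).
\]
We write $rv$ for $F(r)(v)$. A morphism of $\Lult(\X,\Mod(\T))$ is a family of morphisms $F_x\to F'_x$ commuting with all ultra-arrows.
\end{definition}

An ultracategory with invertible associators, such as a compact Hausdorff space or $\Mod(\T)$, is a virtual ultracategory, and for these the definition agrees with Lurie's \cite[Appendices B and C]{Ham2}.

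Given ultra-arrows $r_t$ with source $x$ and an ultrafilter $\lambda$ on their index set, we can compose them with the reindexed identity $x\ua(x)_\lambda$. Following \cite{ST}, we call this \emph{merging} the $r_t$. The result sends $v$ to $[r_tv]$. On a directed set we always use an ultrafilter containing the final segments.

\begin{definition}
Let $M:\X\to\Met$ be a left ultrafunctor. We say that $M$ \emph{controls} $F$ if $M(r)=M(s)$ implies $F(r)=F(s)$, for all parallel ultra-arrows $r,s$. We write $\Lult_M$ for the full subcategory of left ultrafunctors controlled by $M$.
\end{definition}

\subsection*{Bundles}

For a subset $V$ of a disjoint union of metric spaces, let $V_\epsilon$ be the set of elements at distance less than $\epsilon$ from an element of $V$ in the same fibre.

\begin{definition}[{\cite[Definitions 3.4, 5.1 and 6.1]{Ham}}]
A \emph{bundle of metric spaces} is a map of topological spaces $\pi:E\to X$, with fibres in $\Met$, such that:
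\begin{enumerate}[label=(B\arabic*),leftmargin=3em]
\item the distance is upper semi-continuous on $E\times_XE$;
\item $\pi$ is continuous and open;
\item for every open $W$ and $v\in W$, there are an open $V\ni v$ and $\epsilon>0$ with $V_\epsilon\subseteq W$.
\end{enumerate}
A \emph{bundle of $\T$-models} has one such bundle for each sort and a model of $\T$ on each fibre, with function symbols continuous and relation symbols upper semi-continuous on the fibre products. Morphisms are continuous fibrewise morphisms. This defines $\Bun(\T,X)$.
\end{definition}

As we allow empty fibres, $\pi$ need not be onto.

A topological groupoid $G=(G_1\rightrightarrows G_0)$ is \emph{open} if its source and target maps are open. An object of $\Bun(\T,G)$ is a bundle of $\T$-models over $G_0$ with an action of $G$ by isomorphisms, continuous on each sort. Morphisms are required to be equivariant.

\section{The total space of a left ultrafunctor}\label{s:total}

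In this section left ultrafunctors take values in $\Met$. Their finite products and small coproducts are formed fibrewise, with distinct summands at distance $1$.

\subsection{Open sets and predicates}

\begin{definition}
The \emph{total space} of $F$ is $|F|=\coprod_xF_x$. In the following conditions, $r$ ranges over all ultra-arrows and $(w_i)$ over all representatives of $rv$.
\begin{itemize}
\item A subclass $U\subseteq|F|$ is \emph{open} if $v\in U$ implies that $w_i\in U$ almost everywhere.
\item A function $P:|F|\to[0,\infty]$ is a \emph{predicate} if $\lim_\mu P(w_i)\le P(v)$. Equivalently, each $\{P<q\}$ is open.
\item A family of maps $f:F_x\to F'_x$ with a common modulus is \emph{natural} if $r(fv)=[fw_i]$.
\end{itemize}
\end{definition}

Thus a left ultrafunctor to $\Str(\Lg)$ consists of a left ultrafunctor for each sort, a natural map for each function symbol and a predicate for each relation symbol, with the prescribed moduli and bounds.

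Open classes are closed under unions, finite intersections and preimages by natural maps. The projection $|F\times F'|\to|F|$ preserves openness, since we can always choose a representative in the second coordinate. The distance is a predicate on $F\times F$. Predicates are closed under sums, finite maxima, arbitrary infima, infima over a variable, and composition with a modulus.

\begin{lemma}\label{lem:closure}
For $S\subseteq|F|$, let $\overline S$ be the class of those $v$ such that $rv=[w_i]$ for some ultra-arrow $r$ and some $w_i\in S$. There is a predicate $P:|F|\to[0,1]$, which is $1$-Lipschitz on fibres, with $\overline S=\{P=1\}$. Consequently:
\begin{enumerate}
\item $v\in\overline S$ if and only if every open class containing $v$ meets $S$;
\item every open class has the form $\{P<1\}$ for such a predicate;
\item the open classes of $|F|$ satisfy \textup{(B3)}.
\end{enumerate}
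\end{lemma}

\begin{proof}
Let $\rho(v)\in[0,1]$ be the infimum of $d(rv,[w_i])$ over all $r$ and all families $w_i\in S$, with $\inf\varnothing=1$. It is $1$-Lipschitz because ultra-arrows act by contractions.

Suppose that $rv=[v_i]$ and $\lim\rho(v_i)<q<1$. For almost every $i$, choose $s_i$ and $w_{ij}\in S$ with $d(s_iv_i,[w_{ij}])<q$. The composite $(s_i)\cdot r$ shows that $\rho(v)\le q$. Hence $P=1-\rho$ is a predicate.

Clearly $\rho$ vanishes on $\overline S$. If $\rho(v)=0$, choose $r_n$ and $w_{nj}\in S$ with $d(r_nv,[w_{nj}])<1/n$. Merging the $r_n$ shows that $v\in\overline S$.

So the complement of $\overline S$ is open and disjoint from $S$, while any open class meeting $\overline S$ meets $S$. This gives (1). For (2), let $S$ be the complement of the open class. For (3), if $P(v)<1-\epsilon$, take $V=\{P<1-\epsilon\}$.
\end{proof}

\subsection{Characterisation of convergence}

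Let $\X$ be small. Fix a set $K$ of labels and a left ultrafunctor $F^k$ for each label. A \emph{marking} of a point $x$ is a partial function $m$ on $K$ with $m(k)\in F^k_x$.

We topologise the set of pairs $(x,m)$. A finite $K_0\subseteq K$ and an open $U\subseteq|\prod_{k\in K_0}F^k|$ determine a basic open set: it consists of the markings which are defined on $K_0$ and whose restriction to $K_0$ lies in $U$. For the related topological reflection of a virtual ultracategory, see \cite{SY}.

\begin{lemma}\label{lem:witness}
We have $(y_i,m_i)\to(x,m)$ along $\mu$ if and only if there are a reindexing $h:(J,\nu)\to(I,\mu)$ and an ultra-arrow $r:x\ua(y_{h(j)})_\nu$ such that
\[
r\,m(k)=[m_{h(j)}(k)]\qquad\text{for every }k\in\operatorname{dom}m.
\]
\end{lemma}

We call $(h,r)$ a \emph{witness} of the convergence.

\begin{proof}
A witness gives convergence by the definition of open sets. Conversely, assume convergence. Consider the directed set of pairs $t=(K_0,N)$, where $K_0\subseteq\operatorname{dom}m$ is finite, $N\in\mu$, and $m_i$ is defined on $K_0$ for all $i\in N$.

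Every neighbourhood of $m|_{K_0}$ meets $\{m_i|_{K_0}:i\in N\}$. By Lemma~\ref{lem:closure} there are a map $h_t:J_t\to N$ and an ultra-arrow $r_t:x\ua(y_{h_t(j)})_{\nu_t}$ with $r_t\,m(k)=[m_{h_t(j)}(k)]$ for $k\in K_0$.

Merge the $r_t$ to obtain $r$, and put $h(t,j)=h_t(j)$. For every $N\in\mu$ the map $h$ takes values in $N$ almost everywhere, so it is a reindexing. Every label of $\operatorname{dom}m$ lies in $K_0$ for almost every $t$, so $(h,r)$ is a witness.
\end{proof}

\begin{lemma}\label{lem:any}
Suppose that $M$ controls $F$. Let $m,m_i$ be markings by elements of $M$, with $m$ onto $M_x$, and let $(h,r)$ be any witness of $(y_i,m_i)\to(x,m)$. Add one label for $F$. Then
\[
(y_i,m_i,w_i)\to(x,m,v)\iff rv=[w_{h(j)}].
\]
\end{lemma}

\begin{proof}
The right-hand side makes $(h,r)$ a witness of the left-hand side. Conversely, let $(h',r')$ be a witness of the left-hand side. By Lemma~\ref{lem:amalg}, choose $p,p'$ with $hp=h'p'$. The parallel ultra-arrows $r[p]$ and $r'[p']$ agree on $M_x$, because $m$ is onto, and so they agree on $F_x$. Thus $p^*(rv)=p^*[w_{h(j)}]$, and $p^*$ is injective.
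\end{proof}

\section{Bundles over any topological space}\label{s:space}

\begin{theorem}\label{thm:space}
For every topological space $X$ and every continuous theory $\T$, there is an equivalence $\Lult(X,\Mod(\T))\simeq\Bun(\T,X)$ which does not change the fibres. It is characterised as follows: for $r:x\ua(y_i)_\mu$, $v\in F_x$ and $w_i\in F_{y_i}$,
\begin{equation}\label{eq:conv}
w_i\to v\iff rv=[w_i].
\end{equation}
\end{theorem}

\begin{proof}
We begin with one sort and no symbols. Given $F$, give $|F|$ the topology of section~\ref{s:total}. Its projection to $X$ is continuous and open, and (B3) holds by Lemma~\ref{lem:closure}. Parallel ultra-arrows of $X$ are equal, so the empty left ultrafunctor controls $F$. Lemma~\ref{lem:any} therefore gives \eqref{eq:conv}. Axiom (B1) follows, because $F(r)$ is a contraction.

Conversely, let $E$ be a bundle, let $r:x\ua(y_i)_\mu$, and let $v\in E_x$. For an open $V\ni v$ put
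\[
N_V=\{[w_i]:w_i\in V\cap E_{y_i}\}\subseteq\int E_{y_i}\,d\mu.
\]
These sets are non-empty by (B2), and they decrease with $V$. By (B1) at $(v,v)$, their diameters tend to $0$. Define $rv$ to be the unique point in all their closures.

If $w_i\to v$, then $[w_i]$ lies in every $N_V$, so it equals $rv$. Suppose conversely that $[w_i]=rv$, and let $W\ni v$ be open. Take $V$ and $\epsilon$ as in (B3). Since $[w_i]$ is at distance less than $\epsilon$ from an element of $N_V$, we have $w_i\in V_\epsilon\subseteq W$ almost everywhere. This proves \eqref{eq:conv}.

Now (B1) shows that $v\mapsto rv$ is a contraction. The three axioms of a left ultrafunctor follow from \eqref{eq:conv}: constant families converge, reindexing preserves convergence, and an iterated limit is a limit along the sum ultrafilter. The two constructions are mutually inverse, since \eqref{eq:conv} determines each structure from the other.

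Finally, \eqref{eq:conv} matches products with fibre products, natural maps with continuous maps having a fibrewise modulus, and predicates with upper semi-continuous functions. This accounts for the symbols and the morphisms. On both sides $\T$ is a condition on the fibres.
\end{proof}

\begin{note*}
By \eqref{eq:conv}, precomposition with a continuous map corresponds to pullback of bundles. So the functoriality proved in \cite[Section 7]{Ham} also extends to all topological spaces.
\end{note*}

\section{Generalising to any small base}\label{s:small}

\begin{theorem}\label{thm:small}
Let $\X$ be small and let $M:\X\to\Met$ be a left ultrafunctor. There is an open topological groupoid $G$ such that $\Lult_M(\X,\Mod(\T))\simeq\Bun(\T,G)$ for every $\T$.
\end{theorem}

The proof occupies this section. We use the following criterion: a continuous map $p$ is open if every family converging to $p(e)$ lifts, after reindexing, to a family converging to $e$.

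\subsection{The groupoid of enumerations}

Fix an infinite cardinal $\kappa$ bounding the cardinalities of the spaces $M_x$. An \emph{enumeration} of $x$ is a surjection $\alpha$ onto $M_x$ from a subset of $\kappa^+$ of size at most $\kappa$. Every map from such a subset to $M_x$ extends to an enumeration.

Let $G_0$ be the space of pairs $(x,\alpha)$, regarded as markings with labels in $\kappa^+$. Let $G_1$ be the space of triples $(x,\alpha,\beta)$, where $\alpha$ and $\beta$ both enumerate $x$, with labels in $\kappa^+\sqcup\kappa^+$. Such a triple is the unique arrow from $(x,\alpha)$ to $(x,\beta)$.

The source, target, unit and inverse maps are continuous by Lemma~\ref{lem:witness}. For composition, suppose that
\[
(y_i,\alpha_i,\beta_i)\to(x,\alpha,\beta)\quad\text{and}\quad(y_i,\beta_i,\gamma_i)\to(x,\beta,\gamma).
\]
A witness of the first convergence is a witness of $(y_i,\beta_i)\to(x,\beta)$. By Lemma~\ref{lem:any}, it also serves for each value of $\gamma$. Hence $(y_i,\alpha_i,\gamma_i)\to(x,\alpha,\gamma)$.

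To see that the source map is open, let $(y_i,\alpha_i)\to(x,\alpha)$, and let $\beta$ enumerate $x$. Write $\beta=\alpha u$ for a map $u$ between their domains, and extend $\alpha_iu$ to an enumeration $\beta_i$. A witness of the given convergence is then a witness of $(y_i,\alpha_i,\beta_i)\to(x,\alpha,\beta)$. By symmetry the target map is open too.

\subsection{The bundle (the first functor)}

Let $F$ be controlled by $M$. For each sort, let $E$ be the space of markings $(x,\alpha,v)$, where $(x,\alpha)\in G_0$ and $v\in F_x$ has that sort. The arrow $(x,\alpha,\beta)$ acts by $(x,\alpha,v)\mapsto(x,\beta,v)$.

Given a convergent family in $G_0$, choose a witness $(h,r)$. By Lemma~\ref{lem:any}, this one ultra-arrow describes all convergence above the family, in all sorts. Since $F(r)$ is a morphism of structures, (B1) holds, function symbols are continuous and relation symbols are upper semi-continuous.

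A representative of $rv$ lifts the reindexed family to one converging to $(x,\alpha,v)$, which gives (B2). For basic open sets, (B3) follows from Lemma~\ref{lem:closure} applied to $M^n\times F$.

Finally, suppose that $(y_i,\alpha_i,\beta_i)\to(x,\alpha,\beta)$ with witness $(h,r)$, and that $(y_i,\alpha_i,w_i)\to(x,\alpha,v)$. Lemma~\ref{lem:any} gives $rv=[w_{h(j)}]$, so $(y_i,\beta_i,w_i)\to(x,\beta,v)$. The action is therefore continuous.

\subsection{The inverse functor}

Let $E$ be an equivariant bundle. For fixed $x$, the action identifies all the fibres $E_{(x,\alpha)}$ coherently. Call the resulting model $F_x$, and write elements of $E$ as $(x,\alpha,v)$ with $v\in F_x$.

Let $r:x\ua(y_i)_\mu$, and let $\alpha$ enumerate $x$. A \emph{transport} of $\alpha$ along $r$ is a family of enumerations $\alpha_i$ of the $y_i$ with $r\alpha(k)=[\alpha_i(k)]$ for every $k\in\operatorname{dom}\alpha$. To obtain one, choose a representative of each $r\alpha(k)$ and extend to enumerations.

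For a transport we have $(y_i,\alpha_i)\to(x,\alpha)$. By Theorem~\ref{thm:space}, the rule
\begin{equation}\label{eq:transport}
rv=[w_i]\iff(y_i,\alpha_i,w_i)\to(x,\alpha,v)\ \text{ in }E
\end{equation}
defines a morphism $F(r):F_x\to\int F_{y_i}\,d\mu$. If $(\beta_i)$ is a transport of another enumeration $\beta$, then $(y_i,\alpha_i,\beta_i)\to(x,\alpha,\beta)$. Continuity of the action shows that $\beta$ and $(\beta_i)$ define the same morphism.

An enumeration is its own transport along the identity. Transports can be reindexed, and transports of a transport form a transport along the composite. So $F$ is a left ultrafunctor. It is controlled by $M$, because transports depend only on $M(r)$.

\subsection{The two constructions are inverse}

Start with $F$. If $rv=[w_i]$, then $(\id,r)$ witnesses the convergence in \eqref{eq:transport}, so we recover $F$.

Start with $E$, and let $(h,r)$ witness $(y_i,\alpha_i)\to(x,\alpha)$. Then $(\alpha_{h(j)})$ is a transport of $\alpha$ along $r$. By \eqref{eq:transport}, we have $(y_i,\alpha_i,w_i)\to(x,\alpha,v)$ in $E$ if and only if $rv=[w_{h(j)}]$. By Lemma~\ref{lem:any}, this is also the condition for convergence in the rebuilt bundle, so we recover $E$.

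These descriptions also show that a family of morphisms $F_x\to F'_x$ is natural if and only if the corresponding equivariant map is continuous. This proves Theorem~\ref{thm:small}.\qed

\section{Generalising to large bases}\label{s:large}

\subsection{Codings}

We describe a fibre through approximate elements, which play the role of the formal balls of \cite{Vic}. Condition (C1) below says that each $\phi(b,-)$ is a Kat\v{e}tov function.

\begin{definition}
Let $(F_x)$ be a family of objects of $\Met$ indexed by the points of $\X$. A \emph{coding} of it consists of a left ultrafunctor $B:\X\to\Met$ and functions $\phi:B_x\times F_x\to[0,\infty]$ such that:
\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
\item $\phi(b,v)\le\phi(b,w)+d(v,w)$ and $d(v,w)\le\phi(b,v)+\phi(b,w)$;
\item $\inf_b\phi(b,v)=0$ for every $v$;
\item $\delta(a,b)=\inf_v\big(\phi(a,v)+\phi(b,v)\big)$ is a predicate on $B\times B$.
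\end{enumerate}
A coding of a left ultrafunctor $F$ is a coding of its fibres for which $\phi$ is a predicate on $B\times F$. In that case (C3) is automatic.
\end{definition}

Condition (C1) alone implies
\begin{equation}\label{eq:kat}
\phi(a,w)\le\delta(a,b)+\phi(b,w),\qquad d(v,w)\le\phi(a,v)+\delta(a,b)+\phi(b,w).
\end{equation}
Together with (C2) and the bound on the diameter, it gives
\begin{equation}\label{eq:idem}
\begin{gathered}
\delta(a,b)=\delta(b,a),\qquad\delta(a,c)=\inf_b\big(\delta(a,b)+\delta(b,c)\big),\\
2\delta(a,b)\le2+\delta(a,a)+\delta(b,b).
\end{gathered}
\end{equation}

The next lemma is a metric form of Makkai's finite support argument \cite{Mak}.

\begin{lemma}\label{lem:exist}
If $\X$ is small and $M$ controls $F:\X\to\Met$, then $F$ has a coding in which $B$ is a coproduct of finite powers of $M$.
\end{lemma}

\begin{proof}
Call an open $U\subseteq|M^n\times F|$ \emph{$\epsilon$-thin} if all its slices $U_b=\{w:(b,w)\in U\}$ have diameter at most $\epsilon$. We claim that, for each $\epsilon>0$, every $v\in F_x$ lies in a slice of an $\epsilon$-thin open set.

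Let $m$ be the identity marking of $x$ with label set $M_x$. If the claim fails, every basic neighbourhood $N$ of $(x,m,v)$ contains markings $(y_N,m_N,w_N)$ and $(y_N,m_N,w'_N)$ with $d(w_N,w'_N)>\epsilon$. Both families converge to $(x,m,v)$ along the directed set of these neighbourhoods. Lemma~\ref{lem:any} gives $[w_N]=[w'_N]$, a contradiction.

Let $B$ have a summand $M^n$ for each rational $\epsilon>0$ and each $\epsilon$-thin open $U\subseteq|M^n\times F|$. On this summand put $\phi(b,v)=\epsilon+d(v,U_b)$, with value $\infty$ if $U_b$ is empty. This is a predicate. Thinness gives (C1), and the claim gives (C2).
\end{proof}

\begin{lemma}\label{lem:induce}
A coded family $(F_x)$ has a unique structure of left ultrafunctor for which $\phi$ is a predicate. This left ultrafunctor is controlled by $B$.
\end{lemma}

\begin{proof}
Fix $r:x\ua(y_i)_\mu$. A \emph{lift} of $a\in B_x$ is a representative $\mathbf a=(a_i)$ of $ra$. For $z=[w_i]\in\int F_{y_i}\,d\mu$, put $\phi(\mathbf a,z)=\lim\phi(a_i,w_i)$. This is well defined and satisfies (C1). By (C3),
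\[
\inf_z\big(\phi(\mathbf a,z)+\phi(\mathbf b,z)\big)=\lim\delta(a_i,b_i)\le\delta(a,b).
\]
Hence \eqref{eq:kat} holds for lifts, with the same numbers $\delta(a,b)$.

Given $v\in F_x$, choose $b_n$ with $\phi(b_n,v)\to0$, and choose lifts $\mathbf b_n$. Then $\delta(b_m,b_n)\to0$. So there are $z_n$ with $\phi(\mathbf b_n,z_n)\to0$, and they form a Cauchy sequence by \eqref{eq:kat}. For any $a$ and any lift $\mathbf a$,
\[
\phi(\mathbf a,z_n)\le\phi(a,v)+\phi(b_n,v)+\phi(\mathbf b_n,z_n).
\]
The limit $z$ therefore satisfies
\begin{equation}\label{eq:char}
\phi(\mathbf a,z)\le\phi(a,v)\qquad\text{for every $a$ and every lift $\mathbf a$}.
\end{equation}
Suppose that $z'$ satisfies this inequality for at least one lift of each $a$. Then $d(z,z')\le2\inf_a\phi(a,v)=0$. So $rv=z$ is the only definition which makes $\phi$ a predicate, and it depends only on $B(r)$. It gives a contraction, since
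\[
d(rv,rw)\le\inf_a\big(\phi(a,v)+\phi(a,w)\big)=d(v,w).
\]
An element is its own lift along the identity, lifts can be reindexed, and lifts of a lift form a lift along the composite. The three axioms now follow from the uniqueness in \eqref{eq:char}.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $B$ be a set and let $\delta:B^2\to[0,\infty]$ satisfy \eqref{eq:idem}. There are $Z\in\Met$ and $\phi:B\times Z\to[0,\infty]$ satisfying \textup{(C1)} and \textup{(C2)}, with $\delta(a,b)=\inf_v(\phi(a,v)+\phi(b,v))$.
\end{lemma}

\begin{proof}
Consider the sequences $s$ in $B$ with $\delta(s_m,s_n)\to0$ as $m,n\to\infty$. Put $d(s,t)=\lim\delta(s_n,t_n)$ and $\phi(b,s)=\lim\delta(b,s_n)$. The triangle inequality for $\delta$ shows that these limits exist, that $d$ is a pseudo-metric, and that (C1) and (C2) hold. It also gives $\delta(a,b)\le\phi(a,s)+\phi(b,s)$. The last part of \eqref{eq:idem} gives $d\le1$. All this passes to the completion $Z$.

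Suppose that $\delta(a,b)<q$. By \eqref{eq:idem}, we can choose $s_0=a,s_1,s_2,\dots$ inductively so that
\[
\delta(s_0,s_1)+\dots+\delta(s_{n-1},s_n)+\delta(s_n,b)<q\qquad\text{for all }n.
\]
Then $\sum\delta(s_n,s_{n+1})$ converges, so $s$ defines a point of $Z$. It satisfies $\phi(a,s)+\phi(b,s)\le q$.
\end{proof}

\subsection{Extending structures from a small set of points}

\begin{proposition}\label{prop:extend}
Let $M:\X\to\Met$ be a left ultrafunctor. Let $X_0$ be a set of points such that, for each $n\ge0$, distinct open classes of $|M^n|$ have distinct traces over $X_0$. Then restriction
\[
\Lult_M(\X,\Str(\Lg))\longrightarrow\Lult_M(X_0,\Str(\Lg))
\]
is an equivalence. Moreover, every object of $\Lult_M(\X,\Met)$ has a coding by a coproduct of finite powers of $M$.
\end{proposition}

\begin{proof}
\textbf{Predicates on codes.} Let $B$ be a coproduct of finite powers of $M$. By Lemma~\ref{lem:closure}, every closed set $S$ over $X_0$ is the trace of $\overline S$. So taking traces is a bijection on open classes of $|B|$. It reflects inclusions, since it preserves intersections. Applying this to the sets $\{P<q\}$, we see that predicates on $B$ extend uniquely from $X_0$, and that inequalities between them can be checked over $X_0$. The same holds with $\X$ replaced by any subclass containing $X_0$.

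\medskip\noindent\textbf{Sorts.} Let $F\in\Lult_M(X_0,\Met)$, and take a coding $(B,\phi)$ from Lemma~\ref{lem:exist}. The predicate $\delta$ extends to $\X$, and it still satisfies \eqref{eq:idem}. Define $F_x$ and $\phi$ for $x\notin X_0$ by Lemma~\ref{lem:complete}. Lemma~\ref{lem:induce} gives a coded left ultrafunctor on $\X$ which is controlled by $M$ and restricts to $F$.

\medskip\noindent\textbf{Predicates.} Let $F\in\Lult_M(\X,\Met)$ be arbitrary. We show that:
\begin{enumerate}[label=(\roman*)]
\item if $R,R'$ are predicates on $F$, if $R$ has a modulus, and if $R\le R'$ over $X_0$, then $R\le R'$;
\item every predicate with modulus $\omega$ over $X_0$ extends uniquely to one with modulus $\omega$ over $\X$.
\end{enumerate}
It suffices to work over each small $Y\supseteq X_0$. Indeed, the extensions then agree by uniqueness, and every ultra-arrow lies in such a $Y$. Choose a coding of $F$ over $Y$ by Lemma~\ref{lem:exist}. For predicates $R$ on $F$ and $Q$ on $B$, put
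\begin{equation}\label{eq:flat}
R^\flat(b)=\inf_v\big(R(v)+\omega(\phi(b,v))\big),\qquad Q^\sharp(v)=\inf_b\big(Q(b)+\omega(\phi(b,v))\big).
\end{equation}
These are predicates, and $Q^\sharp$ has modulus $\omega$. By (C2) we have $R^{\flat\sharp}\le R$. If $R$ has modulus $\omega$, then equality holds, by (C1) and subadditivity.

In (i), the first step gives $R^\flat\le (R')^\flat$ over $Y$, so $R=R^{\flat\sharp}\le (R')^{\flat\sharp}\le R'$. For (ii), extend $R^\flat$ from $X_0$ and apply $\sharp$. Uniqueness follows from (i).

\medskip\noindent\textbf{Maps.} Let $F,F'\in\Lult_M(\X,\Met)$, and let $f:F\to F'$ be natural over $X_0$, with modulus $\omega$. By (ii), the predicate $\Gamma(v,w)=d(fv,w)$ extends to $\X$ with a modulus. By (i), the extension satisfies
\[
\inf_w\Gamma(v,w)=0,\qquad d(w,w')\le\Gamma(v,w)+\omega(d(v,v'))+\Gamma(v',w').
\]
By completeness, each $\Gamma(v,-)$ has a unique zero, which we call $fv$. This extends $f$ with modulus $\omega$, and $d(fv,w)\le\Gamma(v,w)$. If $rv=[v_i]$ and $r(fv)=[w_i]$, then $\lim d(fv_i,w_i)\le\Gamma(v,fv)=0$. So the extension is natural. It is unique by (i), applied to $d(fv,f'v)$.

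\medskip
We can now extend every structure, symbol by symbol. A morphism extends uniquely on each sort, and the extension is a morphism by (i). So restriction is an equivalence. In particular, every $F\in\Lult_M(\X,\Met)$ is isomorphic to the coded extension of its restriction.
\end{proof}

\subsection{Extending models}

An extension of a family of models need not consist of models. A back-and-forth argument shows that one choice of $X_0$ avoids this for all theories at once.

\begin{proposition}\label{prop:models}
Suppose that each $|M^n|$ has only a small set of open classes. There is a set $X_0$ satisfying the hypothesis of Proposition~\ref{prop:extend} such that, for every $\T$, restriction is an equivalence
\[
\Lult_M(\X,\Mod(\T))\simeq\Lult_M(X_0,\Mod(\T)).
\]
\end{proposition}

\begin{proof}
For $a,a'\in|M^n|$, write $a\sim_0a'$ if they lie in the same open classes. Write $a\sim_{m+1}a'$ if every extension of either tuple by finitely many elements of its fibre is $\sim_m$-equivalent to an extension of the other. These are successively finer equivalence relations, and by induction each has a small set of classes.

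The elements of $|M^0|$ are the points of $\X$. We can therefore choose a set $X_0$ such that each $x$ has some $y\in X_0$ with $x\sim_my$ for all $m$. The case $m=1$ gives the hypothesis of Proposition~\ref{prop:extend}. It remains to show that, for $F\in\Lult_M(\X,\Str(\Lg))$, every sentence has the same value in $F_x$ and $F_y$.

Code each sort of $F$ by a coproduct of powers of $M$. For tuples of codes, write $\bar b\sim_m\bar b'$ if they lie in the same summands and the underlying tuples of elements of $M$ are $\sim_m$-equivalent. Put $\phi(\bar b,\bar v)=\max_l\phi(b_l,v_l)$. We prove the following by induction on a formula $\psi$ of quantifier depth at most $m$. For each $\eta>0$ there is $\epsilon>0$ such that
\[
\bar b\sim_m\bar b',\quad\phi(\bar b,\bar v)<\epsilon,\quad\phi(\bar b',\bar v')<\epsilon\quad\Longrightarrow\quad|\psi(\bar v)-\psi(\bar v')|\le\eta.
\]

An atomic formula $\psi$ is a predicate with some modulus $\omega$. Then $\inf\{\psi(\bar w):\phi(\bar b,\bar w)<\epsilon\}$ is a predicate in $\bar b$, so it has the same value at $\bar b$ and $\bar b'$. This value is within $\omega(2\epsilon)$ of both $\psi(\bar v)$ and $\psi(\bar v')$. This settles the atomic case. Connectives are uniformly continuous on the relevant compact ranges.

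For a quantifier, take the $\epsilon$ given for the quantified formula. Given $w$ in the first fibre, choose a code $c$ with $\phi(c,w)<\epsilon$, and then $c'$ with $\bar bc\sim_{m-1}\bar b'c'$. Since $\inf_w\phi(c,w)$ is a predicate in $c$, there is $w'$ with $\phi(c',w')<\epsilon$. The induction hypothesis applies to $\bar vw$ and $\bar v'w'$. By symmetry, the two suprema differ by at most $\eta$, and so do the two infima.

Taking $\psi$ to be a sentence finishes the proof.
\end{proof}

\section{The main theorem}\label{s:main}

\subsection{The bases over which left ultrafunctors are bundles}

Recall that a family of objects is \emph{generating} if the morphisms out of its members distinguish parallel morphisms.

\begin{theorem}\label{thm:main}
For a virtual ultracategory $\X$, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Lult(\X,\Met)$ is locally small and has a small generating family.
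\item Some $M:\X\to\Met$ controls every left ultrafunctor $\X\to\Met$, and each $|M^n|$, for $n\ge0$, has only a small set of open classes.
\item There is an open topological groupoid $G$ with $\Lult(\X,\Mod(\T))\simeq\Bun(\T,G)$ for every continuous theory $\T$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{(a) implies (b).} Let $(M^s)$ be a small generating family, and let $F:\X\to\Met$. We first show that the images of the morphisms $f:M^s\to F$ are jointly dense in every fibre. Put
\[
P(v)=\min\Big(1,\ \inf_{s,f}\inf_a d(fa,v)\Big).
\]
This is a $1$-Lipschitz predicate. Give $F_x\sqcup F_x$ the pseudo-metric which is $d$ on each copy and $\max(d(v,w),P(v),P(w))$ between the copies. This pseudo-metric is a predicate, so the action of ultra-arrows extends to the completions $C_x$ and defines a left ultrafunctor $C$. The two morphisms $F\to C$ agree after composition with every $f$. They are therefore equal, which means that $P=0$.

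By density, $M=\coprod M^s$ controls $F$.

Now let $U\subseteq|F|$ be open, and write $U=\{P<1\}$ with $P$ as in Lemma~\ref{lem:closure}. Regard $[0,1]$ as a constant left ultrafunctor, and put
\[
F_P=\{(v,t)\in F\times[0,1]:P(v)\le t\}.
\]
Its fibres are complete. It is a left ultrafunctor: if $rv=[w_i]$, then $(w_i,\max(t,P(w_i)))$ represents $r(v,t)$. By density, $F_P$ is determined by the set of morphisms $M^s\to F\times[0,1]$ which factor through it. By local smallness, there is only a small set of possibilities for $F_P$, and hence for $U$.

\medskip\noindent\textbf{(b) implies (c).} A left ultrafunctor to $\Mod(\T)$ is controlled by $M$, because its sorts are. Apply Proposition~\ref{prop:models}, and then Theorem~\ref{thm:small} to $X_0$.

\medskip\noindent\textbf{(c) implies (a).} Equivariant bundles of metric spaces over $G$ form a locally small category. Let $\lambda=|G_1|+\aleph_0$. We show that every element $v$ of such a bundle $E$ lies in an equivariant sub-bundle of cardinality at most $\lambda^{\aleph_0}$. Up to isomorphism these form a set, which is then a generating family.

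For each $w\in E$ and $n\ge1$, use (B1) to choose an open $V(w,n)\ni w$ whose fibres have diameter less than $1/n$. Choose a point in each non-empty fibre of $V(w,n)$. Let $D$ be the smallest invariant subset which contains $v$ and which contains, with each $w$, all the points chosen for $w$. Then $|D|\le\lambda$.

Let $E'$ be the fibrewise metric closure of $D$, with the subspace topology. It is invariant, has complete fibres and the required size, and inherits (B1) and (B3).

For (B2), let $W$ be open in $E$ and meet $E'_x$. By (B3), it contains some $w\in D_x$, and there are an open $V\ni w$ and an $n$ with $V_{1/n}\subseteq W$. Over the open neighbourhood $\pi(V\cap V(w,n))$ of $x$, the points chosen in $V(w,n)$ lie in $V_{1/n}$. Hence $\pi(W\cap E')$ is a neighbourhood of $x$.
\end{proof}

\subsection{Every open groupoid occurs}

\begin{theorem}\label{thm:occurs}
For every open topological groupoid $G$ there is a virtual ultracategory $[G]$, with set of points $G_0$, such that $\Lult([G],\Mod(\T))\simeq\Bun(\T,G)$ for every $\T$.
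\end{theorem}

\begin{proof}
A \emph{path} from $x$ to $(y_i)_\mu$ consists of a reindexing $h:(J,\nu)\to(I,\mu)$ and arrows $g_j$ from $x_j$ to $y_{h(j)}$, with $x_j\to x$. Define an ultra-arrow $x\ua(y_i)_\mu$ to be a family of maps $r_E:E_x\to\int E_{y_i}\,d\mu$, one for each equivariant bundle of metric spaces $E$, for which a single path satisfies
\[
h^*r_E(v)=[g_jv_j]\qquad\text{whenever }v_j\in E_{x_j}\text{ and }v_j\to v.
\]
By Theorem~\ref{thm:space}, such $v_j$ exist and their class is unique. An ultra-arrow commutes with morphisms of bundles. It is therefore determined on the bundles of bounded size found above, so the ultra-arrows with given source and target form a small set.

Identities, reindexings and composites are computed in $\Met$, separately for each $E$. We must check that they are again represented by paths. This is clear for identities, and it follows from Lemma~\ref{lem:amalg} for reindexings.

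Consider a composite $(s_i)\cdot r$, and let $(h,(g_j))$ be a path for $r$. Fix $j$, and take a path for $s_{h(j)}$, with arrows $g'_{jm}$ whose sources converge to $y_{h(j)}$. The target map of $G$ is open. So, after reindexing this path, there are arrows $g_{jm}$ converging to $g_j$ whose targets are the sources of the $g'_{jm}$. The composites $g'_{jm}g_{jm}$ form a path along the sum ultrafilter. If $v_j\to v$ and $v_{jm}\to v_j$, then $g_{jm}v_{jm}\to g_jv_j$ by continuity of the action. Hence this path represents $(s_i)\cdot r$.

An equivariant bundle of models now defines a left ultrafunctor on $[G]$. Conversely, let $F$ be a left ultrafunctor on $[G]$. Convergent families of $G_0$ give ultra-arrows, through paths of identities, so $F$ defines a bundle over $G_0$ by Theorem~\ref{thm:space}. Arrows of $G$ give ultra-arrows to one-element families, so $G$ acts on this bundle.

Suppose that arrows $g_j$ from $x_j$ to $y_j$ converge to an arrow $g$ from $x$ to $y$. The composites $x\ua(x_j)\ua(y_j)$ and $x\ua y\ua(y_j)$ are equal in $[G]$, since they act equally on every $E$. Applying $F$ and using \eqref{eq:conv}, we see that the action is continuous.

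After reindexing, every ultra-arrow is a composite of the two kinds just considered. As the maps $h^*$ are injective, the constructions are mutually inverse on objects and on morphisms.
\end{proof}

For the unit groupoid of a space, $[G]$ is that space, and we recover Theorem~\ref{thm:space}.

\section{Examples}\label{s:examples}

\subsection{Classes of metric structures}

\begin{proposition}\label{prop:struct}
Let $\X$ be any class of structures in a fixed signature, and let $F$ be a finite product of sorts. Every open class of $|F|$ is a union of classes of the form
\[
\Big\{\bar u:\ \exists\bar z\ \bigwedge_{l\le k}\psi_l(\bar u,\bar z)<q_l\Big\},
\]
with $\psi_l$ atomic and $q_l$ rational. Hence $\X$ satisfies the conditions of Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
The displayed classes are open. Let $\bar a$ be a tuple of a structure $A\in\X$, and suppose that every displayed class containing $\bar a$ meets $S\subseteq|F|$. It suffices to show that $\bar a\in\overline S$.

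Let $t$ consist of an integer $n\ge1$ and finitely many conditions $\psi(\bar c)<q$ true in $A$, with $\psi$ atomic and $q$ rational. By assumption, there are a structure $A_t\in\X$, a tuple $\bar b_t\in S$ of $A_t$, and an assignment $c\mapsto c_t$ in $A_t$ which satisfies these conditions and $d(\bar a_t,\bar b_t)<1/n$. Along the directed set of all $t$, the map $c\mapsto[c_t]$ is a morphism from $A$ to the ultraproduct of the $A_t$. It sends $\bar a$ to $[\bar b_t]$, as required.

The coproduct $M$ of the sorts distinguishes parallel ultra-arrows, so it controls every left ultrafunctor. Thus (b) holds.
\end{proof}

\subsection{Points of a topos}

Let $X$ be a class of points of a Grothendieck topos $\E$. We regard each $A\in\E$ as the left ultrafunctor $x\mapsto A_x$, where the stalks carry the discrete metric.

\begin{proposition}\label{prop:points}
The open classes of $|A|$ are exactly the families of stalks of subobjects of $A$. The class $X$ satisfies the conditions of Theorem~\ref{thm:main}, and every left ultrafunctor $X\to\Met$ has a coding by an object of $\E$.
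\end{proposition}

For separating $X$, the first assertion is part of the theorem of \cite{Saa,Ham2,GMT}.

\begin{proof}
Choose a small dense full subcategory $\mathcal C$ containing $A$. Regard each point as a discrete structure, with a sort for each object of $\mathcal C$ and a function symbol for each arrow. Since $x^*$ preserves colimits, the ultra-arrows are exactly the morphisms of structures into ultraproducts.

The classes in Proposition~\ref{prop:struct} are defined by existentially quantified conjunctions of equations. So they come from subobjects, and so do their unions. Conversely, the stalks of a subobject form an open class.

Condition (b) holds with $M=\coprod_{C\in\mathcal C}C$. Propositions~\ref{prop:extend} and~\ref{prop:models} give codings by coproducts of powers of $M$, which are objects of $\E$.
\end{proof}

\subsection{Small ultracategories}

\begin{proposition}
Suppose that $\X$ is small, and that an infinite cardinal $\lambda$ bounds the number of ultra-arrows with any given source and target. Then $\X$ satisfies the conditions of Theorem~\ref{thm:main}. In particular, so does every small ultracategory with invertible associators.
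\end{proposition}

\begin{proof}
Only the first part of (b) needs proof. Suppose that it fails. Using coproducts, choose recursively, for every small ordinal $\xi$, a left ultrafunctor $F_\xi$ and parallel ultra-arrows $r_\xi,s_\xi$ which are distinguished by $F_\xi$ but by no earlier $F_\eta$.

The target family of each pair pushes its ultrafilter forward to an ultrafilter on the set of points. Some $\lambda^+$ of the pairs have the same source and the same push-forward. By Lemma~\ref{lem:amalg}, we can reindex them to have the same target. Reindexing does not change which left ultrafunctors distinguish a pair. We thus obtain $\lambda^+$ distinct pairs from a set of size at most $\lambda$, which is impossible.
\end{proof}

\subsection{A non example}

Take a proper class of points, with one ultra-arrow $x\ua(y_i)_\mu$ when $y_i=x$ almost everywhere and none otherwise. Every subclass of $|M^0|$ is open, so (b) fails. Thus (c) does not hold for all virtual ultracategories.

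\section{Application: bundles over a topos}\label{s:topos}

\subsection{Complete metric locales}

We recall the notions of \cite{Hen}, interpreted in a Grothendieck topos $\E$. An open of a locale $S$ is \emph{positive} if every cover of it is inhabited. The locale is \emph{locally positive} if every open is a join of positive opens, or equivalently if $S\to1$ is open. A map between such locales is \emph{fibrewise dense} if the preimages of positive opens are positive.

A \emph{function} on $S$ means a map to the upper reals $[0,\infty]$, so it is given by opens $\{P<q\}$ for rational $q>0$. Infima over a locally positive factor are defined by taking images of these opens.

A \emph{pre-metric locale} is a locally positive locale with a symmetric function $d$ on $S\times S$ which vanishes on the diagonal and satisfies the triangle inequality. It is \emph{metric} if every open $W$ is the join of the opens $V$ such that $V_q\le W$ for some $q>0$. A metric locale is \emph{complete} if every fibrewise dense isometry from it to a metric locale is invertible. These are the pointfree forms of (B1)--(B3) and of completeness of the fibres.

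For a point $x$ of $\E$, write $x^\#S$ for the fibre of $S$ at $x$. We use the following known facts.
\begin{enumerate}[label=(L\arabic*),leftmargin=3em]
\item The elements of the stalk $(\Op S)_x$ give a basis of opens of $x^\#S$, compatibly with finite meets and with joins indexed by objects of $\E$. If $S$ is locally positive, such an element gives a non-zero open exactly when it lies in the stalk of the object of positive opens \cite[Section 2.3]{Hen}. In particular, infima over a locally positive factor commute with taking fibres.
\item Every pre-metric locale has a fibrewise dense isometry to a complete metric locale, called its completion \cite[Section 3]{Hen}.
\item Complete metric locales are stable under finite products and under pullback along geometric morphisms \cite[Section 3]{Hen}.
\item In $\Set$, every complete metric locale is the locale of a complete metric space \cite{Isb}, \cite[Section 3]{Hen}.
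\end{enumerate}
Hence the fibre of a complete metric locale $L$ at $x$ is a complete metric space $L_x$, the \emph{stalk} of $L$. For $U\in(\Op L)_x$, we also write $U$ for the open subset of $L_x$ that it defines.

\begin{definition}
A \emph{bundle of $\Lg$-structures over $\E$} interprets sorts as complete metric locales of diameter at most $1$, function symbols as maps of locales, and relation symbols as functions bounded by $1$, with the prescribed moduli. Morphisms are sortwise contractions which commute with the function symbols and do not increase the relations. For a class $X$ of points, $\Bun_X(\T,\E)$ is the category of those bundles whose stalks at $X$ are models of $\T$.
\end{definition}

As in \cite{Ham}, the axioms are imposed fibre by fibre. Recall that $X$ is \emph{separating} if its stalk functors are jointly conservative. Inclusions of subobjects and epimorphisms can then be checked on stalks.

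\begin{theorem}\label{thm:topos}
Taking stalks defines a functor $\St:\Bun_X(\T,\E)\to\Lult(X,\Mod(\T))$. It is an equivalence for every $\T$ if and only if $X$ is separating.
\end{theorem}

The proof occupies the rest of this section.

\subsection{The stalk functor}

Let $L$ be a complete metric locale of diameter at most $1$. Let $B_L\in\E$ be the object of pairs $(q,U)$, where $q>0$ is rational and $U\times U\le\{d<q\}$. On stalks put
\[
\phi((q,U),v)=q+d(v,U).
\]
Condition (C1) is clear. For each $q$ these opens $U$ cover $L$, because $\{d<q\}$ is a join of rectangles and contains the diagonal. This gives (C2).

We have $\delta((q,U),(q',V))=q+q'+d(U,V)$. By (L1), the condition $d(U,V)<t$ says that $(U\times V)\wedge\{d<t\}$ is positive, so it defines a subobject. This gives (C3). Lemma~\ref{lem:induce} now makes the stalks into a left ultrafunctor $\St(L)$.

\begin{lemma}\label{lem:incidence}
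The class $\{(W,v):v\in W\}$ is open in $|\Op L\times\St(L)|$.
\end{lemma}

\begin{proof}
For rational $q>0$, let $Z_q$ be the subobject of pairs $(V,W)$ with $(q,V)\in B_L$ and $V_q\le W$. The class of triples $(V,W,v)$ with $(V,W)\in Z_q$ and $\phi((q,V),v)<2q$ is open. Its projection to the last two coordinates is open, and consists of pairs with $v\in W$. Since $L$ is metric, $W$ is the join of the opens $V$ such that $(V,W)\in Z_q$ for some $q$. By (L1), every pair with $v\in W$ lies in one of these projections.
\end{proof}

It follows that a function on $L$ induces a predicate on $\St(L)$.

A map $f:L\to L'$ with a modulus induces a natural map. Indeed, let $rv=[v_i]$ and $r(fv)=[w_i]$. Given $q$, choose $(q,U)$ in the stalk of $B_{L'}$ with $fv\in U$, and write $rU=[U_i]$. The lemma, applied to $U$ and to $f^*U$, shows that $w_i$ and $fv_i$ both lie in $U_i$ almost everywhere. Hence $d([w_i],[fv_i])\le q$ for every $q$.

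Applying this to projections, we see that $\St$ preserves finite products. The functor of Theorem~\ref{thm:topos} is therefore defined.

\subsection{Lifting predicates and maps}

In this subsection and the next, $X$ is separating, and $L,L'$ are complete metric locales. They have diameter at most $1$ whenever $\St$ is applied to them.

\begin{lemma}\label{lem:compare}
Let $P,Q$ be functions on $L$, and suppose that $P$ has a modulus $\omega$. If $P\le Q$ on all stalks at $X$, then $P\le Q$.
\end{lemma}

\begin{proof}
Let $q,\eta,\epsilon$ be positive rationals with $\omega(\epsilon)<\eta$. The open $\{Q<q\}$ is the join of the positive opens $W$ below it with $W\times W\le\{d<\epsilon\}$.

For such $W$, the open $W'=W\wedge\{P<q\}$ is positive. This can be checked on stalks, where $W$ has a point, and that point satisfies $P\le Q<q$. So $W\times W'\to W$ is an open surjection. On its domain we have $P(z)\le P(z')+\omega(d(z,z'))<q+\eta$.

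Hence $\{Q<q\}\le\{P<q+\eta\}$ for all $q$ and $\eta$, which gives $P\le Q$.
\end{proof}

\begin{lemma}\label{lem:liftpred}
Every predicate $R$ on $\St(L)$ with modulus $\omega$ is induced by a unique function on $L$ with modulus $\omega$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:points}, the predicate $R^\flat$ of \eqref{eq:flat} is an internal function on $B_L$. Define internally
\[
\widetilde R(z)=\inf_{(q,U)\in B_L}\ \inf_{u\in U}\ \big(R^\flat(q,U)+\omega(q+d(u,z))\big).
\]
This has modulus $\omega$, by the triangle inequality and subadditivity. By (L1), it induces $R^{\flat\sharp}=R$. Uniqueness follows from Lemma~\ref{lem:compare}.
\end{proof}

\begin{lemma}\label{lem:liftmap}
Every natural map $f:\St(L)\to\St(L')$ with modulus $\omega$ is induced by a unique map $L\to L'$ with modulus $\omega$.
\end{lemma}

\begin{proof}
Let $g=(f,\id):L_x\sqcup L'_x\to L'_x$. On each of the four pieces of $(L\sqcup L')^2$, Lemma~\ref{lem:liftpred} lifts the predicate $d(gv,gw)$. Call the resulting function $e$. By Lemma~\ref{lem:compare}, it makes $L\sqcup L'$ a pre-metric locale, equals $d$ on $L'$, and is at most $\omega\circ d$ on $L$.

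Let $\iota:(L\sqcup L',e)\to N$ be the completion. For $v\in L_x$, the points $v$ and $fv$ have the same image in $N_x$. If $W\in(\Op N)_x$ is positive, then so is $\iota^*W$. It therefore contains a point of $L_x\sqcup L'_x$, and hence a point of $L'_x$.

Thus $\iota|_{L'}$ is a fibrewise dense isometry, and it is invertible because $L'$ is complete. The map $(\iota|_{L'})^{-1}\iota|_L$ has modulus $\omega$ and induces $f$. Two such maps are at distance $0$ by Lemma~\ref{lem:compare}. They are then equal, because $L'$ is metric.
\end{proof}

\subsection{Every left ultrafunctor comes from a locale}\label{ss:tree}

Let $F:X\to\Met$ be a left ultrafunctor. By Proposition~\ref{prop:points}, it has a coding $(B,\phi)$ with $B\in\E$. For $\eta>0$, let $A^\eta_n\subseteq B^{n+1}$ be the subobject with stalks
\[
\{(b_0,\dots,b_n):\ \exists v\ \ \phi(b_k,v)<\eta2^{-k}\text{ for all }k\le n\}.
\]
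It exists because this class is open. The projections $A^\eta_{n+1}\to A^\eta_n$ are epimorphisms by (C2).

A \emph{branch} at $x$ is an element $s=(s_k)$ of $\varprojlim_n(A^\eta_n)_x$. The elements $v$ associated with its initial segments form a Cauchy sequence by (C1). So there is a unique $\ell(s)\in F_x$ with
\begin{equation}\label{eq:branch}
\phi(s_k,\ell(s))\le\eta2^{-k}\qquad\text{for all }k.
\end{equation}
By (C2), every element of $F_x$ has the form $\ell(s)$.

Take $\eta=1$, and let $S$ be the limit of the tower $(A^1_n)$ in the category of locales of $\E$. Locales of Cauchy sequences are used for completions in \cite{Man}. The locale $S$ is presented by the tree in which each node is covered by its children. These covers are inhabited, so $S$ is locally positive, and the nodes give a basis of positive opens, which we call cylinders \cite[Section 2.3]{Hen}. The points of $x^\#S$ are the branches at $x$.

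Regard $\delta$ as an internal function, and put
\[
d(s,t)=\inf_n\big(\delta(s_n,t_n)+2^{1-n}\big).
\]
Symmetry of $\delta$, its triangle inequality, and the bound $\delta(s_m,s_n)\le2^{-m}+2^{-n}$ on the tree hold on stalks, hence internally. They show that $d$ is symmetric and vanishes on the diagonal. They also give
\[
\delta(s_k,u_k)\le\big(\delta(s_n,t_n)+2^{1-n}\big)+\big(\delta(t_m,u_m)+2^{1-m}\big)+2^{1-k}
\]
for all $k,m,n$, which yields the triangle inequality for $d$. So $S$ is a pre-metric locale. On branches, (C1), \eqref{eq:kat} and \eqref{eq:branch} give $d(s,t)=d(\ell(s),\ell(t))$.

Let $\iota:S\to L$ be the completion. Then $\theta(\ell(s))=\iota(s)$ defines an isometry $\theta:F_x\to L_x$. The preimage of a positive open contains a cylinder, and every node at $x$ extends to a branch. So $\theta$ has dense image, and it is bijective because $F_x$ is complete. By Lemma~\ref{lem:compare}, $L$ has diameter at most $1$.

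It remains to show that $\theta$ is natural. Fix $r:x\ua(y_i)_\mu$, a branch $s$ at $x$, and a rational $q>0$. Choose $(q,U)\in(B_L)_x$ with $\iota(s)\in U$. Let $Z$ be the subobject of pairs $(a,W)$ such that the cylinder of the node $a$ lies below $\iota^*W$. By (L1), for all large $n$ the pair $((s_0,\dots,s_n),U)$ lies in $Z_x$.

Represent the image of this pair under $r$ by $(a_i,U_i)\in Z_{y_i}$, and extend $a_i$ to a branch $s^i$. Then $\iota(s^i)\in U_i$. Lemma~\ref{lem:incidence} gives
\[
d\big(r\,\theta\ell(s),[\theta\ell(s^i)]\big)\le q.
\]
Since $\phi$ is a predicate, \eqref{eq:branch} and (C1) give $d(r\,\ell(s),[\ell(s^i)])\le2^{1-n}$. As $q$ is arbitrarily small and $n$ is arbitrarily large, $\theta$ is natural. Hence $F\cong\St(L)$.

\subsection{End of the proof}

Suppose that $X$ is separating. Given a left ultrafunctor to $\Mod(\T)$, lift its sorts by subsection~\ref{ss:tree}, and its symbols by Lemmas~\ref{lem:liftpred} and~\ref{lem:liftmap}. The bounds hold by Lemma~\ref{lem:compare}. So $\St$ is essentially surjective. A morphism between stalk functors lifts uniquely on each sort by Lemma~\ref{lem:liftmap}. The lift commutes with function symbols by uniqueness, and does not increase relations by Lemma~\ref{lem:compare}. So $\St$ is an equivalence.

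Conversely, every $A\in\E$ is a metric locale with the discrete metric. It is complete: a fibrewise dense isometry out of $A$ is inverted by sending the ball of radius $1/2$ about $a$ to $a$. If $X$ is not separating, some non-invertible morphism of $\E$ is invertible on all stalks at $X$. Then $\St$ is not conservative for the theory of metric spaces. This proves Theorem~\ref{thm:topos}.\qed

\section{Bundles with enough sections}\label{s:sections}

Let $X$ be a separating class of points of $\E$.

\begin{definition}
A left ultrafunctor $F:X\to\Met$ \emph{has enough sections} if there are an object $A\in\E$ and a morphism $A\to F$ whose image is dense in every fibre.
\end{definition}

In that case $F$ is the stalkwise completion of an ordinary pseudo-metric space in $\E$. Over a topological space, the condition says that the values of continuous local sections are dense in each fibre. Banach bundles over paracompact spaces have this property, by the theorem of Douady and Dal Soglio-H\'erault \cite[Appendix]{Fel}.

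Following Bhatt and Scholze \cite[Definition 3.1.1]{BS}, we call $\E$ \emph{replete} if, for every tower of epimorphisms $\dots\to A_1\to A_0$, all the projections $\varprojlim A_n\to A_k$ are epimorphisms.

\begin{theorem}\label{thm:sections}
Every left ultrafunctor $X\to\Met$ has enough sections if and only if $\E$ is replete.
\end{theorem}

\begin{proof}
Suppose that $\E$ is replete. Given $F$, form the towers of subsection~\ref{ss:tree}, and let $A^\eta=\varprojlim_nA^\eta_n$ in $\E$. Each $a\in A^\eta_x$ determines a branch $s(a)$. Put $f(a)=\ell(s(a))$.

Suppose that $ra=[a_i]$ and $r(fa)=[w_i]$. By \eqref{eq:branch}, both $\lim\phi(s(a_i)_k,w_i)$ and $\lim\phi(s(a_i)_k,fa_i)$ are at most $\eta2^{-k}$, for every $k$. Hence $[w_i]=[fa_i]$, and $f:A^\eta\to F$ is a morphism.

Since $A^\eta\to A^\eta_0$ is an epimorphism, every element of $F_x$ is within $2\eta$ of the image of $f$. The coproduct of these morphisms for $\eta=1,\frac12,\frac13,\dots$ has dense image in every fibre.

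Conversely, let $(A_n)$ be a tower of epimorphisms. Put $F_x=\varprojlim(A_n)_x$, where two sequences that first differ at level $n$ are at distance $2^{-n}$. The canonical map
\[
\int F_{y_i}\,d\mu\longrightarrow\varprojlim_n\int(A_n)_{y_i}\,d\mu
\]
is an isometry. It has dense image because the transition maps are onto, so it is bijective. Letting ultra-arrows act level by level, we obtain a left ultrafunctor $F$ with natural maps $F\to A_n$.

Suppose that $A\to F$ has dense image in every fibre. The graph of each composite $A\to A_n$ is open, so by Proposition~\ref{prop:points} it is the graph of a morphism of $\E$. These morphisms are compatible, and they are epimorphisms by density. They factor through $\varprojlim A_n$, whose projections are therefore epimorphisms.
\end{proof}

\begin{note*}
The topos $\Sh([0,1])$ is not replete. Let $C_k$ be the coproduct of the relatively open intervals of length less than $2^{-k}$, and let $A_n=C_0\times\dots\times C_n$. The transition maps are epimorphisms, but the limit has no section over any non-empty open interval. So the locales in Theorem~\ref{thm:topos} are needed already over the unit interval.
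\end{note*}

\end{document}
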